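# Speckle instability at first order in the Kerr nonlinearity

Claude

*Autonomous unpublished manuscript*

## I. Introduction

A coherent wave diffusing through a disordered sample forms a speckle pattern. When the refractive index depends on intensity, the pattern modifies the medium that produced it. Skipetrov and Maynard predicted that this feedback can make the pattern unstable [1], and Spivak and Zyuzin predicted multiple stationary patterns at a comparable nonlinearity [2]. Path-integral and Langevin arguments [1,3,4] place the threshold, up to undetermined numerical factors, at

$$p=\Delta n^2\,(L/\ell)^2\,(k_0\ell+L/\ell)\simeq1. \tag{1}$$

Here $\Delta n$ is the typical nonlinear index change, $L$ the sample size, $\ell$ the mean free path, and $k_0=\omega/c$.

Grémaud and Wellens later found numerically that, for nonlinear point scatterers, the threshold follows the smallest decay rate of the linear system [5]. Oscillating speckle has been observed in a slow liquid-crystal medium, where the frequency was attributed to two-wave mixing gain [6]. To our knowledge, Eq. (1) remains the published analytical threshold for a diffusive Kerr medium, and the instability has not been proved.

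We consider a scalar envelope $E$ in the frame rotating at the frequency $\omega$ of the source $J$:

$$i\dot E=(H+V-i\gamma)E+J,\qquad \tau_{\rm NL}\dot V=-V+f(|E|^2). \tag{2}$$

The real symmetric operator $H$ describes the disorder, $\gamma$ the leakage, and $\tau_{\rm NL}\ge0$ is the response time. The response $f$ is continuously differentiable and obeys the Kerr law $f(I)=-\omega n_2I$ up to an arbitrarily high intensity $I_s$. Beyond $I_s$ it saturates: $0\le f'(I)/f'(0)\le1$ and $|f|,\,|If'|\le K$ for some constant $K$.

We address two questions. Can the threshold be found exactly, even though the speckle is itself a complicated function of the disorder? And how far can it be lowered by the choice of the incident wave? Both answers involve the phase rigidity $\rho=|\overline{E^2}|/\overline{|E|^2}$ [7], where the bar is a local spatial average. It is negligible for ordinary illumination and equals 1 for a standing wave. For a slab in which $\overline{E^2}$ is uniform, we show that the pattern is unstable when

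$$\rho\,\Delta n\;k_0L^2/\ell>1.04, \tag{3}$$

whatever $\tau_{\rm NL}$. This condition is linear in $\Delta n$, and for $\rho\sim1$ it is met at $p\ll1$. For instantaneous response it is the exact onset of an instability involving many modes, and no other illumination with the same intensity profile has a lower onset.

The mechanism is the diffusive counterpart of parametric oscillation with counterpropagating pumps [8]. Phase conjugation has been combined with disorder before, but with prescribed external pumps [9]. Here the pump is the speckle itself, and we make no assumption that it is independent of the disorder.

The proofs are given for Wegner's orbital model of a diffusive medium [10]. Section II collects the properties of the linear medium, Sec. III treats stationary nonlinear waves, and Sec. IV derives the threshold.

## II. Diffuse Waves in the Linear Medium

The sample consists of finitely many cells $x$, with $m$ sites each. The entries of $H$ are centered Gaussians, independent up to symmetry. For $i\in x$ and $j\in y$,

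$$\langle H_{ij}^2\rangle=(1+\delta_{ij})\frac{\beta^2S_{xy}}{m},\qquad S_{xy}=\frac{w_{xy}}{\beta}\ \ (x\ne y),\qquad S_{xx}=1-\sum_y\frac{w_{xy}}{\beta}.$$

The symmetric rates $w_{xy}\ge0$, with $w_{xx}=0$, define a connected graph, and $\beta$ is the scattering rate inside a cell. The leakage $\gamma_x\ge0$ is constant in each cell. It is positive on the open cells, of which there is at least one, and $J$ is supported there.

The corresponding diffusion equation is

$$\dot I_x=-2\gamma_xI_x-2\sum_yw_{xy}(I_x-I_y),$$

so that $D=2wa^2$ on a lattice of spacing $a$. Let $T_1$ be its longest decay time and $\psi_x>0$ the corresponding mode, with $\sum_x\psi_x^2=1$.

We keep $w$, $\gamma$, $f$ and $\tau_{\rm NL}$ fixed and let $\beta\to\infty$ through the integers, with $m\ge m_0(\beta)$ growing fast enough. This is the limit of a short mean free time and a large conductance. Each estimate in this section holds at fixed $\beta$ with probability tending to 1 as $m\to\infty$. For a suitable $m_0$, the Borel–Cantelli lemma makes all of them hold almost surely along the sequence. The later sections are deterministic.

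A bar denotes the average over a cell and ${\rm Tr}_x$ the trace over its sites. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Pauli matrices $\sigma_j$ act on an additional two-valued index. Constants $C$ do not depend on $\beta$ or $m$.

In each cell, $H/\beta$ obeys the semicircle law [10,11]. The density of states per cell is therefore $N/\pi$ at the band center, where

$$N=m/\beta .$$

Put $W=(1+H^2)^{-1/2}$, and let $\Pi$ be the spectral projector on $|H|\le\beta^{1/2}$. The semicircle law gives

$$\|W\|_2^2\le CN,\qquad {\rm rank}\,\Pi\le CN\beta^{1/2},\qquad \|(1-\Pi)W\|_2^2\le CN\beta^{-1/2}. \tag{4}$$

The first property we need is that the fine structure of a perturbation averages out, even if it is chosen with full knowledge of $H$. The proof plays Gaussian concentration against the number of possible perturbations, a device also used for spin-glass Hessians [12].

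**Lemma 1.** *Uniformly over diagonal matrices $\delta$ with $|\delta_i|\le1$ and zero cell averages, $\|W\delta W\|_1=o(N)$.*

*Proof.* We may take $\delta$ real. Consider

$$\Xi=\|W\delta W\|_2^2=\sum_{ij}\delta_i\delta_j\,(W^2)_{ij}^2 .$$

For $i\ne j$, permutation symmetry shows that $\langle(W^2)_{ij}^2\rangle$ depends only on the cells of $i$ and $j$. Since $\delta$ has zero cell sums, these terms contribute a nonpositive amount to $\langle\Xi\rangle$. The diagonal entry $(W^2)_{ii}$ has mean at most $C/\beta$ by Eq. (4), and variance $O(\beta^2/m)$ by Gaussian concentration. Hence $\langle\Xi\rangle\le Cm/\beta^2$.

Because $W^2={\rm Re}\,(1+iH)^{-1}$, we have $|d\Xi|\le C\sqrt m\,\|dH\|_2$. So $\Xi$ is a $C\beta$-Lipschitz function of the standard Gaussians defining $H$. It exceeds its mean by $m/\beta^2$ with probability at most $\exp(-m^2/C\beta^6)$.

The admissible $\delta$ have a net of spacing $\beta^{-2}$ in the maximum norm with at most $(C\beta^2)^{Cm}$ points, and $\Xi/m$ is $C$-Lipschitz in that norm. A union bound gives $\sup_\delta\Xi\le CN/\beta$. Finally,

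$$\|W\delta W\|_1\le({\rm rank}\,\Pi)^{1/2}\,\Xi^{1/2}+\|(1-\Pi)W\|_2\|W\|_2\le CN\beta^{-1/4}.\qquad\square$$

Suppose that $\mathcal M=i\sigma_3H+\mathsf a$, where $\mathsf a$ is diagonal in the sites and both $\mathsf a$ and $\mathcal M^{-1}$ are bounded. The resolvent identity gives

$$\mathcal M^{-1}=W\,O(1)=O(1)\,W, \tag{5}$$

with $O(1)$ a bounded operator. Lemma 1 then yields an **averaging rule**: a bounded site-diagonal matrix standing between two such inverses may be replaced by its cell average, with an error $o(N)$ in trace norm. In particular, $\mathsf a$ may be replaced by $\bar{\mathsf a}$ in $\mathcal M^{-1}$, provided both inverses are bounded.

The second property shows that rare bright spots carry little energy.

**Lemma 2.** *Fix $0<\theta<1$. If $\|E\|$ and $\|HE\|$ are $O(\sqrt m)$, then any $\theta m$ sites of a cell carry at most a fraction $9\theta\ln(e/\theta)$ of its intensity, up to an error $o(m)$.*

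*Proof.* We have $\|(1-\Pi)E\|=o(\sqrt m)$. The restriction of the range of $\Pi$ to a cell has dimension at most $m'=o(m)$, and its law is rotation invariant. It can therefore be embedded in the range of an $m\times m'$ standard Gaussian matrix.

The least singular value of this matrix is $(1-o(1))\sqrt m$. A given set of $\theta m$ rows has norm at most $\sqrt{\theta m}+\sqrt{m'}+t$, except with probability $e^{-t^2/2}$ [13]. Take $t^2=4\theta m\ln(e/\theta)$ and sum over the at most $(e/\theta)^{\theta m}$ sets of rows. $\square$

The third property is the Usadel equation of the proximity effect [14]. We need it in the discrete form familiar from circuit theory [15]:

$$(\Lambda+\gamma_x)\sinh\phi_x+\sum_yw_{xy}\sinh(\phi_x-\phi_y)=s\,d_x\cosh\phi_x . \tag{6}$$

It is the stationarity condition of

$$\mathcal E=\sum_x\big[(\Lambda+\gamma_x)(\cosh\phi_x-1)-sd_x\sinh\phi_x\big]+\tfrac12\sum_{x,y}w_{xy}\big[\cosh(\phi_x-\phi_y)-1\big].$$

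For $s,d_x\ge0$ and $\Lambda>s\max d$, this function is strictly convex and coercive, so Eq. (6) has a unique real solution.

**Lemma 3.** *Let $v$ be real and $d\ge0$, both constant in each cell, and let $s\ge0$ and $\Lambda>s\max d$. For $\mathcal M=\Lambda+\gamma+i\sigma_3(H+v)+sd\,\sigma_1$,*

$$r_x\equiv N^{-1}{\rm Tr}_x\mathcal M^{-1}\to\exp(-\phi_x\sigma_1),$$

*where $\phi$ solves Eq. (6). The limit does not depend on $v$.*

*Proof.* The Hermitian part of $\mathcal M$ is positive, so $\mathcal M^{-1}$ is bounded. By Eqs. (4) and (5), $\mathcal M^{-1}-(1+i\sigma_3H)^{-1}$ has trace norm $O(N)$. The semicircle law then shows that $r_x$ is bounded.

Write $\mathcal M=i\sigma_3H+\mathsf a$ and $q_x=\sigma_3r_x$. Gaussian integration by parts in $\mathcal M\mathcal M^{-1}=1$ gives the usual self-consistent equation [11],

$$\Big(\beta^{-1}\mathsf a_x\sigma_3+\sum_yS_{xy}q_y\Big)q_x=1 .$$

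The omitted exchange term and the fluctuations of the traces vanish as $m\to\infty$, and we choose $m_0$ so that they are below $\beta^{-2}$. The bracket commutes with its inverse $q_x$. Every limit point as $\beta\to\infty$ therefore satisfies

$$q_x^2=1,\qquad\Big[\mathsf a_x\sigma_3+\sum_yw_{xy}q_y,\ q_x\Big]=0. \tag{7}$$

The symmetries $\mathcal M^T=\mathcal M=\sigma_1\mathcal M^*\sigma_1$ imply $r_x=c_0+c_1\sigma_1+ic_3\sigma_3$ with real $c_j$. Positivity gives $c_0\ge0$. The condition $q_x^2=1$ then forces $c_3=0$ and $c_0^2-c_1^2=1$, so $r_x=e^{-\phi_x\sigma_1}$ with $\phi_x$ real. The term $iv$ in $\mathsf a\sigma_3$ drops out of the commutator, which reduces to Eq. (6).

By Eqs. (4) and (5), $r_x$ is locally Lipschitz in the parameters, uniformly along the sequence. It therefore suffices to impose these estimates on a countable dense set of parameters. $\square$

## III. Stationary Waves in the Nonlinear Medium

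Let $E$ be any stationary solution of Eq. (2). Consider perturbations of $E$, $E^*$ and $V$ proportional to $e^{\alpha t}$, with $\alpha=\Lambda+i\Omega$. After eliminating the perturbation of $V$, the eigenvalues with ${\rm Re}\,\alpha>0$ are the zeros of $\det\mathcal M(\alpha)$, where

$$\mathcal M(\alpha)=\alpha+\gamma+i\sigma_3(H+v)+\chi B,\qquad B=\begin{pmatrix}0&b\\ b^*&0\end{pmatrix}, \tag{8}$$

$$\chi=\frac1{1+\alpha\tau_{\rm NL}},\qquad v_i=f+\chi f'|E_i|^2,\qquad b_i=if'E_i^2 .$$

Here $f$ and $f'$ are evaluated at $|E_i|^2$. In the right half-plane, $|v_i|\le2K$ and $|b_i|\le K$.

The quantity that will control stability is

$$d_x=|\bar b_x| .$$

Suppose that $\|E\|$ and $\|J\|$ are $O(\sqrt m)$. Then so is $\|HE\|$, and Lemma 2 applies. The saturated sites form a fraction at most $\overline{|E|^2}_x/I_s$ of a cell, so their contribution to $d_x$ vanishes in the limit of large $I_s$. Up to this correction,

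$$d_x=\omega|n_2|\,\big|\overline{E^2}_x\big|=\rho_x\,\omega\,\Delta n_x,\qquad \Delta n_x=|n_2|\,\overline{|E|^2}_x . \tag{9}$$

The largest value, $\rho=1$, is reached by real $E$. In terms of the amplitudes $E_{\rm in}=J/(i\sqrt{2\gamma})$ and $E_{\rm out}=\sqrt{2\gamma}\,E-E_{\rm in}$, a real stationary state has $E_{\rm out}=E_{\rm in}^*$. Such standing waves exist at every power.

**Lemma 4.** *For every $I_0>0$ there is a source with $\|J\|=O(\sqrt m)$ for which Eq. (2) has a real stationary solution with $\sum_x\psi_x^2\,\overline{E^2}_x=I_0$.*

*Proof.* Fix an open cell. By the semicircle law in each cell, some unit eigenvector $u$ of $H$, with eigenvalue in $[-1,1]$, has weight at least $1/C$ in that cell. Let $z$ be the normalized restriction of $u$ to the cell.

The map $E\mapsto(1-zz^T)[H+f(E^2)]E$ is odd and continuous. It sends the ellipsoid $\sum_x\psi_x^2\overline{E^2}_x=I_0$ into a space with one dimension fewer than the space of $E$. By the Borsuk–Ulam theorem it has a zero, at which $[H+f(E^2)]E=\kappa z$ for a real $\kappa$.

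Projecting on $u$ gives $|\kappa|\le C(1+K)\|E\|$. The required source is $J=i\gamma E-\kappa z$. $\square$

## IV. Instability of Diffuse Waves

### A. Heuristic picture

This subsection is not used in the proofs. The matrix $B$ in Eq. (8) converts a perturbation into its phase conjugate. In a closed sample with uniform $\bar b$, a real mode detuned by $h$ grows at the rate $(d^2-h^2)^{1/2}$. In an open sample this rate competes with leakage, which suggests a threshold $d\sim D/L^2$.

For ordinary speckle, $E^2$ has a random phase and $d$ is negligible. Only effects of second order in $\Delta n$ remain, and these are what Eq. (1) estimates. A standing wave is equally irregular in space, but its square has one sign, so the first-order term survives. Real excited states of closed nonlinear Schrödinger systems are known to be prone to a related instability [16].

### B. Threshold and growth rate

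Assume $d\not\equiv0$. For fixed $\Lambda\ge0$, start from the solution $\phi=0$ of Eq. (6) at $s=0$. Increase $s$ for as long as the solution continues with a positive definite Hessian $\mathcal H$ of $\mathcal E$. Let $s_*(\Lambda)$ be the endpoint of this branch, and $\mathcal F(\Lambda,s)$ the value of $\mathcal E$ on it. For $d\equiv0$ we put $s_*=\infty$.

Define

$$\Lambda_*=\sup\{\Lambda\ge0:\ s_*(\Lambda)\le\chi(\Lambda)\}, \tag{10}$$

with $\Lambda_*=0$ if the set is empty. It is finite, because convexity gives $s_*(\Lambda)\ge\Lambda/\max d$.

**Theorem.** *Almost surely, the following holds for every sequence of stationary states, one in each sample, whose averages $\bar b_x$ converge. Let $d_x$ be the moduli of the limits.*

*(i) Suppose that the limits have a common phase and $s_*(0)<1$. Then $\Lambda_*>0$ for every $\tau_{\rm NL}\ge0$. For each $0<\Lambda_1<\Lambda_*$, the number of eigenvalues with ${\rm Re}\,\alpha>\Lambda_1$ is eventually at least a positive constant times $N$.*

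*(ii) Suppose that $\tau_{\rm NL}=0$, with arbitrary phases. Then every compact subset of ${\rm Re}\,\alpha>\Lambda_*$ contains only $o(N)$ eigenvalues. If $s_*(0)>1$, then $\Lambda_*=0$.*

The threshold is thus $s_*(0)=1$. We first establish three properties of the branch.

**(a) The end of the branch is singular.** The off-diagonal entries of $\mathcal H$ are $-w_{xy}\cosh(\phi_x-\phi_y)$, and the graph is connected. Hence $\mathcal H^{-1}$ has positive entries. Since $\partial_s\phi=\mathcal H^{-1}(d\cosh\phi)$, we have $\phi>0$ for $s>0$.

Equation (6) then gives $sd_x\le\Lambda+\gamma_x+\sum_yw_{xy}$, so $s_*$ is finite. It also shows that $\max\phi$ is attained in a cell with $d_x>0$. Indeed, at a maximum with $d_x=0$, all neighbors must share the maximum. By the implicit function theorem, $s_*$ is lower semicontinuous and $\mathcal F$ is real analytic for $s<s_*(\Lambda)$.

Consider a smooth path in this region with $\dot\Lambda\le0\le\dot s$. Suppose it approaches an endpoint with $s>0$ at nonzero speed. Put $h=\dot s\,d\cosh\phi-\dot\Lambda\sinh\phi\ge0$. Then $\dot\phi=\mathcal H^{-1}h\ge0$, and

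$$\dot{\mathcal F}=\dot\Lambda\sum_x(\cosh\phi_x-1)-\dot s\sum_xd_x\sinh\phi_x,$$

$$\ddot{\mathcal F}=-h^T\mathcal H^{-1}h+\ddot\Lambda\sum_x(\cosh\phi_x-1)-\ddot s\sum_xd_x\sinh\phi_x .$$

If $\dot{\mathcal F}$ stays bounded, then $\phi$ is bounded and converges. If the limiting Hessian were singular, its null vector would be strictly positive by the Perron–Frobenius theorem, and $h^T\mathcal H^{-1}h$ would diverge.

So if both derivatives stay bounded, the solution extends, with $\mathcal H>0$, to a full neighborhood of the endpoint. In particular, $\mathcal F(\Lambda,\cdot)$ is singular at $s_*(\Lambda)$.

**(b) $1/s_*$ is an edge of singular values.** For $\Lambda>0$ and a real $v$ that is constant in each cell, let

$$A=d^{1/2}[\Lambda+\gamma+i(H+v)]^{-1}d^{1/2}.$$

The determinant of the matrix in Lemma 3, divided by its value at $s=0$, equals $\det(1-s^2AA^\dagger)$. By that lemma, its logarithmic derivative in $s$, divided by $N$, tends to $-2\sum_xd_x\sinh\phi_x=2\partial_s\mathcal F$ for small $s$. Vitali's theorem gives convergence of the Taylor coefficients:

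$$t_k(\Lambda)=\lim N^{-1}{\rm Tr}(AA^\dagger)^k,\qquad -2\mathcal F=\sum_{k\ge1}\frac{t_k(\Lambda)}{k}s^{2k}. \tag{11}$$

As Taylor coefficients of $\mathcal F$, the $t_k$ are independent of $v$ and continuous for $\Lambda\ge0$. They are nonnegative, so Pringsheim's theorem and (a) identify $s_*$ as the radius of convergence. The Cauchy–Schwarz inequality gives $t_k^2\le t_{k-1}t_{k+1}$. Since the radius is finite, all $t_k$ are positive, and

$$s_*^{-2}=\sup_k\,t_{k+1}/t_k,\qquad t_k\le t_1\,s_*^{-2(k-1)}. \tag{12}$$

Equation (11) also shows that $s_*$ cannot increase when $d$ is increased.

**(c) $s_*$ is continuous and nondecreasing in $\Lambda$.** Equation (12) gives upper semicontinuity, and (a) gives lower semicontinuity.

Now replace $\Lambda$ in $A$ by a complex $\alpha$. The function ${\rm Tr}(AA^\dagger)^k$ is subharmonic, because $A$ is holomorphic. The imaginary part of $\alpha$ only shifts $v$, so the limit is $t_k({\rm Re}\,\alpha)$. Hence $t_k$ is convex in $\Lambda$. It vanishes at infinity and is therefore nonincreasing, which proves the claim.

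The assertions of the theorem about the value of $\Lambda_*$ follow from (c). In the rest of the proof we pass to subsequences along which the cell averages of $f$ and $f'|E|^2$ also converge. By Eqs. (4) and (5), replacing averages by their limits costs $o(N)$ in trace norm.

### C. Above the threshold

We prove (i) by computing a determinant far from the spectrum and showing that it cannot be continued past $\Lambda_*$. Multiplying $E$ and $J$ by a constant phase, we may assume $\bar b_x\to d_x$.

Put $\mathcal M_0=\alpha+\gamma+i\sigma_3H$, $P=\mathcal M-\mathcal M_0$ and $X=\mathcal M_0^{-1}P$. For ${\rm Re}\,\alpha>0$ we have $\|P\|\le3K$ and $\|\mathcal M_0^{-1}\|\le1/{\rm Re}\,\alpha$. Define

$$G(\alpha)=N^{-1}\ln\big[\det(1+X)\,e^{-{\rm Tr}X}\big].$$

The function ${\rm Re}\,G$ is subharmonic, and its Laplacian is $2\pi/N$ times the counting measure of the eigenvalues. The inequality $\ln|1+x|-{\rm Re}\,x\le|x|^2/2$, together with Eqs. (4) and (5), gives

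$${\rm Re}\,G\le\frac{\|X\|_2^2}{2N}\le C \tag{13}$$

locally uniformly in the right half-plane. For ${\rm Re}\,\alpha>6K$ we have $\|X\|\le1/2$, so there $G$ is holomorphic and locally bounded.

Take a real $\alpha=\Lambda>6K$ and set $\mathcal M_t=\mathcal M_0+tP$. Then

$$G=\frac1N\int_0^1\!dt\;{\rm Tr}\big[(\mathcal M_t^{-1}-\mathcal M_0^{-1})P\big]=-\frac1N\int_0^1\!t\,dt\;{\rm Tr}\big[\mathcal M_t^{-1}P\mathcal M_0^{-1}P\big].$$

In the second form, each $P$ stands cyclically between two inverses. The averaging rule therefore replaces $P$ everywhere by $i\bar v\sigma_3+\chi d\sigma_1$. Applying Lemma 3 to the first form gives

$$G(\Lambda)\to-2\chi\int_0^1dt\sum_xd_x\sinh\phi_x(\Lambda,t\chi)=2\mathcal F\big(\Lambda,\chi(\Lambda)\big). \tag{14}$$

Suppose that, along a subsequence, only $o(N)$ eigenvalues have ${\rm Re}\,\alpha>\Lambda_1$. The functions ${\rm Re}\,G$ are locally bounded above by Eq. (13), and they do not tend to $-\infty$ by Eq. (14). The compactness theorem for subharmonic functions [17] provides a further subsequence that converges in $L^1_{\rm loc}$.

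The limit has zero Laplacian on ${\rm Re}\,\alpha>\Lambda_1$, so it is harmonic there. By Eq. (14), the function $\mathcal F(\Lambda,\chi(\Lambda))$, which is real analytic for $\Lambda>\Lambda_*$, then extends analytically to $\Lambda>\Lambda_1$. Its first two derivatives thus stay bounded as $\Lambda\downarrow\Lambda_*$.

Property (a) now gives $s_*(\Lambda)\ge\chi(\Lambda_*)+\eta$ for some $\eta>0$ and all $\Lambda$ slightly above $\Lambda_*$. But continuity and Eq. (10) give $s_*(\Lambda_*)=\chi(\Lambda_*)$. This contradiction proves (i). $\square$

### D. Below the threshold

To prove (ii), we count eigenvalues with a regularized determinant and Jensen's formula, as is customary for non-Hermitian operators [18]. Now $\chi=1$ and $v$ is real. Put

$$\mathcal M_1=\alpha+\gamma+i\sigma_3(H+v),\qquad Y=\mathcal M_1^{-1}B .$$

Then $\|\mathcal M_1^{-1}\|\le1/{\rm Re}\,\alpha$, and the eigenvalues are the zeros of $\det(1+Y)$.

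Fix $k\ge3$. In $Y^k$, apply the averaging rule to every inverse and to every $B$ except the last. The error is bounded in operator norm and is $o(N)$ in trace norm, so its squared Hilbert–Schmidt norm is $o(N)$.

Write the limiting average of $B$ as $d^{1/2}Ud^{1/2}$, with $U$ unitary, and put $\mathcal A=d^{1/2}\bar{\mathcal M}_1^{-1}d^{1/2}$. The averaged product is $(U\mathcal A)^{k-2}$, multiplied on both sides by bounded operators independent of $k$. The two blocks of $\mathcal A$ have the form $A$ and $A^\dagger$ of property (b), with $\Lambda={\rm Re}\,\alpha$ and $v=\bar v\pm\Omega$. Hölder's inequality for Schatten norms gives

$$\limsup N^{-1}\|Y^k\|_2^2\le C\,t_{k-2}({\rm Re}\,\alpha), \tag{15}$$

with $C$ locally bounded in $\alpha$ and independent of $k$.

Enclose the given compact set in the interior of a closed disc that lies in ${\rm Re}\,\alpha>\Lambda_*$ and has a real center above $2K$. On this disc, $1/s_*({\rm Re}\,\alpha)\le\theta$ for some $0<\theta<1$. By Eq. (12), the right-hand side of Eq. (15) is at most $C\theta^{2k}$.

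Let $y_j$ be the eigenvalues of $Y$. The holomorphic function

$$Z_k(\alpha)=\prod_j(1+y_j)\exp\sum_{l=1}^{2k-1}\frac{(-y_j)^l}{l}$$

has the same zeros as $\det(1+Y)$. The logarithm of the modulus of each factor is at most $2k|y_j|^{2k}$. For $|y_j|\le1$ this follows from the standard bound on Weierstrass factors, and for $|y_j|>1$ from a termwise estimate. If $|y_j|\le1/2$, the same logarithm is at least $-2|y_j|^{2k}$.

Schur's inequality gives $\sum_j|y_j|^{2k}\le\|Y^k\|_2^2$. Hence $\ln|Z_k|\le2k\|Y^k\|_2^2$ on the boundary circle. At the center $\|Y\|\le1/2$, so $\ln|Z_k|\ge-2\|Y^k\|_2^2$ there.

For fixed $k$, $N^{-1}\|Y^k\|_2^2$ is uniformly bounded on the disc. Jensen's formula and Fatou's lemma therefore bound the number $\mathcal N$ of zeros in the compact set by

$$\limsup\,\mathcal N/N\le Ck\,\theta^{2k}.$$

Letting $k\to\infty$ proves (ii). $\square$

### E. Explicit thresholds

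We first give a criterion valid in any geometry. At $\Lambda=0$ and $0<s<s_*(0)$, put $g_x=\sinh\phi_x>0$. Equation (6) implies

$$sd_x\le\gamma_x+g_x^{-1}\sum_yw_{xy}\sinh(\phi_x-\phi_y).$$

Multiply by $\psi_x^2$ and sum over $x$. On an edge with $\phi_x\ge\phi_y$ we have $0\le\sinh(\phi_x-\phi_y)\le g_x-g_y$. We also have

$$(g_x-g_y)\Big(\frac{\psi_x^2}{g_x}-\frac{\psi_y^2}{g_y}\Big)\le(\psi_x-\psi_y)^2 .$$

Each edge thus contributes at most $w_{xy}(\psi_x-\psi_y)^2$, and

$$s_*(0)\sum_x\psi_x^2d_x\le\sum_x\gamma_x\psi_x^2+\tfrac12\sum_{x,y}w_{xy}(\psi_x-\psi_y)^2=\frac1{2T_1}. \tag{16}$$

Combining Eqs. (9) and (16) with Lemma 4 and part (i) gives a statement with no hypothesis on the intensity profile.

**Corollary.** *Suppose that $2\,\omega\,\Delta n\,T_1>1$ and that $I_s$ is large enough. For every response time, there is a monochromatic illumination producing a stationary speckle pattern with $\sum_x\psi_x^2\Delta n_x=\Delta n$ that has at least a constant times $N$ unstable modes.*

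For a slab, $T_1=L^2/\pi^2D$ and $D=c\ell/3$, so this condition reads $\Delta n\,k_0L^2/\ell>\pi^2/6$.

The sharp constant depends on the profile. Take a chain of cells with $w=D/2a^2$ and $\gamma=w$ at both ends. As $a\to0$, Eq. (6) at $\Lambda=0$ and $s=1$ becomes

$$D\phi''+2d\cosh\phi=0,\qquad\phi(0)=\phi(L)=0 .$$

For uniform $d$, the first integral is $D\phi'^2=4d(\sinh\phi_0-\sinh\phi)$, where $\phi_0=\phi(L/2)$. The branch therefore ends at

$$\frac{d_cL^2}{D}=\Big[\max_{\phi_0}\int_0^{\phi_0}\frac{d\phi}{\sqrt{\sinh\phi_0-\sinh\phi}}\Big]^2=3.122 . \tag{17}$$

This is the integral that fixes the minigap of a long diffusive Josephson junction, and its value is taken from Ref. [19]. With Eq. (9), it gives Eq. (3). A mirror on one face lowers the threshold by a factor of 4.

Finally, $d_x\le\omega\Delta n_x$ for every state, and $s_*$ is monotonic in $d$. Part (ii) therefore shows that, for instantaneous response and a given intensity profile, no state has a lower many-mode threshold than a standing wave.

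## V. Conclusion

We have proved that the speckle pattern in a diffusive Kerr medium can be unstable at first order in the nonlinearity. The threshold depends only on the coarse-grained square of the field, and it is the endpoint of the branch of Eq. (6). For instantaneous response and a common phase of $\overline{E^2}$, the same equation gives the edge $\Lambda_*$ of the many-mode growth rates. At the threshold (3), the parameter of Eq. (1) is only

$$p_c=\frac{1.08}{\rho^2\,k_0L}\Big(\frac\ell L+\frac1{k_0\ell}\Big).$$

For a standing wave, the threshold intensity is thus lower than that of Eq. (1) by the large factor $p_c^{-1/2}$.

The result has the following limits.

- It is proved for the orbital model with an arbitrarily high saturation level. We expect it to hold for a continuum with white-noise disorder, but have not proved this.
- The profile of $\overline{E^2}$ enters the theorem as an input. We have not computed it for a prescribed incident wavefront.
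- Part (ii) does not exclude isolated unstable modes, growth rates that vanish in our limit, or instabilities at frequencies far above $D/L^2$. It therefore leaves Eq. (1) untested for ordinary illumination with $\rho\approx0$.
- For $\tau_{\rm NL}>0$ we prove only sufficiency, and two-wave mixing [6] may provide other routes to instability.
- We make no claim about chaos beyond the threshold.

To estimate the experimental requirements, we apply Eq. (3) with $\rho=1$ to a continuous medium. For $k_0\ell=100$ and $L/\ell=20$, the threshold drops from $\Delta n\simeq5\times10^{-3}$ to $2.6\times10^{-5}$. For the carbon disulfide sample discussed in Ref. [3], with $\ell=100\ \mu$m, $L=2$ cm and a wavelength of $0.5\ \mu$m, it drops from $1.3\times10^{-4}$ to $2\times10^{-8}$. This corresponds to about 0.7 MW/cm$^2$ in place of 4 GW/cm$^2$.

Absorption must be negligible, and the incident wave must be close to the phase conjugate of the outgoing one. The second condition is demanding in optics. It should be easier to meet in microwave or acoustic waveguides, where all channels can be addressed. For a fast nonlinearity, a direct test would be to scramble the incident phases at fixed stored energy, which should switch the instability off.
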